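\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\mathcal U}
\begin{document}
\begin{center}
{\Large\bf Accelerating Universe in Higher Dimensional Space Time :
dimensional reduction as a nonlinear attractor}\\[8 mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a $(4+d)$-dimensional universe in which a Chaplygin type of gas
accelerates ordinary space while the extra space shrinks. Earlier treatments
assume homogeneity and impose $b=a^{-m}$ on the scale factors. We remove both
assumptions. The two pressures of those models obey a linear relation, which
we adopt as an equation of state. The law $b\propto a^{-m}$ then attracts every
expanding flat homogeneous solution if $m$ is below the Kasner value $m_d$,
whereas for $m_d\le m<2/d$ every such solution ends in a finite time. Our main
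result is a nonlinear no-hair theorem, valid for all $d$ and all $0<m<m_d$.
Initial data on any closed orientable three-space, with inhomogeneities of any
amplitude and sufficiently long wavelength, evolve for all time towards
exponential expansion with $b\propto a^{-m}$, and so do all nearby data. The
only symmetry assumed is translation along the internal torus. For a perfect
fluid the data must lie beyond the phantom divide, and we show why. If the gas
may carry an energy flux, they can be posed in the dust era. We also prove,
without approximation, that the \emph{flip} of the Chaplygin model occurs
earlier in higher dimensions, and show that the published Hubble fits do not
determine $d$.
\end{abstract}

\section{Introduction :}

Supernova distances show that the expansion of the universe has recently begun
to accelerate~\cite{sn}. The proposed causes include a cosmological constant,
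scalar fields, modified gravity and the Chaplygin gas~\cite{kmp,gcg}, which
imitates dust at high density and vacuum energy at low density. A theory with
extra dimensions must in addition explain why those dimensions are small. It is
natural to ask whether a single gas can do both jobs.

Panigrahi, Paul and Chatterjee~\cite{ppc} built a homogeneous model of this
kind. Following Mohammedi~\cite{moh}, they tied the scale factor of the $d$
extra dimensions to that of ordinary space by $b=a^{-m}$. They found a
\emph{flip} from deceleration to acceleration, and a first order approximation
indicated that it comes earlier for larger $d$. The analysis was later extended
to the generalized Chaplygin gas~\cite{pcp}. In both papers dimensional
reduction is imposed, so it remains open whether a universe that starts in some
other way would reach it. For linear equations of state Middleton
\emph{et al.}~\cite{mid} found that a power law between the scale factors does
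emerge, but their parameter ranges for reduction and for acceleration do not
overlap.

Convergence of general data to an accelerating state is the content of the
cosmic no-hair theorems. Wald~\cite{wald} treated homogeneous models. Nonlinear
stability without symmetry is known for scalar fields~\cite{rin}, for ordinary
fluids with a cosmological constant~\cite{rs}, and for certain Chaplygin fluids
in four dimensions~\cite{lw}. Kaluza-Klein stability theorems cover extra
dimensions which expand~\cite{hr} or are static~\cite{wy}. We know of no such
theorem for an accelerating universe whose extra dimensions keep contracting.

This paper has two parts. In Sections 2 and 3 we replace the ansatz by an
equation of state and find the sharp range of $m$ in which $b\propto a^{-m}$ is
a global attractor of flat homogeneous solutions (Theorem 1). We then return to
the flip time and to the Hubble data. In Section 4 we drop homogeneity and prove
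the main result, Theorem 2. It shows that acceleration together with dimensional
reduction is the outcome of an open set of inhomogeneous data, including data
far from any homogeneous solution. The four-dimensional metric, the
Kaluza-Klein vector fields and all the moduli of the torus are dynamical.

Three of our tools come from earlier work. The hyperbolic form of the field
equations extends that of Fournodavlos and Smulevici~\cite{fs}. The device of
letting high derivatives grow and recovering decay by interpolation is taken
from the study of big bang singularities~\cite{frs}. The idea that long
wavelength data evolve point by point underlies the gradient
expansion~\cite{sb}.

\section{Higher Dimensional Field Equations :}

We use the signature $(-+\dots+)$ and write the Einstein equations in $4+d$
dimensions, $d\ge1$, as $\mathrm{Ric}[g]-\frac12R[g]\,g=T$. The gas has density
$\rho>0$, pressure $p_d$ in the extra space, and pressure
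\begin{equation}\label{eos}
p=A\rho-\frac{B}{\rho^{\alpha}},\qquad 0\le A<1,\quad B>0,\quad \alpha>0,
\end{equation}
in ordinary space. Ref.~\cite{ppc} has $A=0$, $\alpha=1$, and Ref.~\cite{pcp}
has $A=0$. Note that $\rho-p>0$ and $p'=dp/d\rho>0$.

The field equations used in~\cite{ppc,pcp} are those of flat spatial factors.
For $b=a^{-m}$ and $H=\dot a/a$ they combine into
\begin{equation*}
\rho-p=(2-dm)\left[\dot H+(3-dm)H^2\right],\qquad
\rho-p_d=(3-dm+m)\left[\dot H+(3-dm)H^2\right].
\end{equation*}
The matter of those models therefore satisfies
\begin{equation}\label{closure}
\rho-p_d=\omega\,(\rho-p),\qquad \omega=\frac{3-dm+m}{2-dm}.
\end{equation}
From now on we take eqs.~\eqref{eos} and \eqref{closure} as the equations of
state and assume nothing about the scale factors. Thus $m$ is a constant of the
matter. As $m$ runs over $[-1,2/d)$, $\omega$ increases over $[1,\infty)$; the
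isotropic gas has $m=-1$. As in~\cite{ppc} we put
\begin{equation}
k=m^2d(d-1)+6(1-dm),\qquad M=k+2dm(m+1)=2+(2-dm)^2+dm^2 .
\end{equation}
These satisfy $k+M=2(3-dm)(2-dm)$. On $[-1,2/d)$ we have $k>0$ exactly when
\begin{equation}\label{md}
m<m_d=\frac{6}{3d+\sqrt{3d(d+2)}} .
\end{equation}
The vacuum Kasner solution has $b=a^{-m_d}$. Since $d(d+2)\ge3$,
\begin{equation}\label{mdb}
(d+1)\,m_d\le2 .
\end{equation}

Consider first a flat homogeneous metric. Its expansion rates form a symmetric
matrix $K$, which we take to consist of a $3\times3$ block of trace $3H$ and a
$d\times d$ block of trace $dh$. Let $\theta=\tr K$ and
$\langle K,K'\rangle=\frac12(\tr K\,\tr K'-\tr KK')$. This product is
Lorentzian, being positive on the identity and negative on traceless matrices.
The spatial Ricci components are $\dot K+\theta K$. By the Einstein equations
they equal
\begin{equation*}
\frac{\rho+(d-1)p-d\,p_d}{d+2}=\frac{\rho-p}{2-dm},\qquad
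\frac{\rho-3p+2p_d}{d+2}=-m\,\frac{\rho-p}{2-dm}
\end{equation*}
times the identity in the two blocks, where we used eq.~\eqref{closure}. Hence
the field equations are
\begin{equation}\label{ode}
\dot K=-\theta K+(\rho-p)\,v,\qquad \rho=\langle K,K\rangle,\qquad
v=\frac{\mathrm{diag}(1,1,1,-m,\dots,-m)}{2-dm},
\end{equation}
and they imply the conservation equation
\begin{equation}\label{cons}
\dot\rho+3H(\rho+p)+d\,h\,(\rho+p_d)=0 .
\end{equation}
We note the following :

(\emph{i}) Expanding universes with positive density are the points of the
future cone $\mathcal C=\{\langle K,K\rangle>0,\ \theta>0\}$.

(\emph{ii}) We have $\tr v=(3-dm)/(2-dm)>0$ and
$\langle v,v\rangle=k/[2(2-dm)^2]$. So $v\in\mathcal C$ exactly when $m<m_d$,
and then $\tr v/\langle v,v\rangle=1+M/k$.

(\emph{iii}) The solutions of~\cite{ppc,pcp} are those with $K$ parallel to $v$.

\section{Cosmological dynamics :}

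\subsection{Evolution without the ansatz:}

\textbf{CASE A :} Let $-1\le m<m_d$ and $K(0)\in\mathcal C$. Write
$K=\lambda(v+Z)$ with $\langle v,Z\rangle=0$. Then $\lambda>0$, $Z$ is spacelike
or zero, and eq.~\eqref{ode} splits into
\begin{equation}\label{split}
\dot\lambda=-\theta\lambda+\rho-p,\qquad \dot Z=-\frac{\rho-p}{\lambda}\,Z .
\end{equation}
In the time $d\tau=(\rho-p)\,dt/\lambda$ we get $Z=Z(0)e^{-\tau}$. Therefore
$v+Z$ stays in a compact subset of $\mathcal C$, and
$\beta=\langle v+Z,v+Z\rangle$ tends to $\langle v,v\rangle$. As
$\rho=\beta\lambda^2$,
\begin{equation}\label{lam}
\frac{d\ln\lambda}{d\tau}
=1-\frac{\tr(v+Z)}{(1-A)\beta+B\beta^{-\alpha}\lambda^{-2-2\alpha}} .
\end{equation}
The right hand side is bounded, so the solution exists for all $\tau\ge0$. As
$\tau\to\infty$ it converges, uniformly in $\lambda>0$, to a strictly decreasing
function of $\lambda$, which runs from $1$ to $1-(1+M/k)/(1-A)<0$. Let
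$\lambda_*$ be its only zero. For any $\delta>0$ and large $\tau$, the right
hand side is positive and bounded away from zero for
$\lambda\le\lambda_*-\delta$, and negative and bounded away from zero for
$\lambda\ge\lambda_*+\delta$. Hence $\lambda\to\lambda_*$. Then $dt/d\tau$ has a
positive limit, so $t\to\infty$, and $K$ tends to
\begin{equation}\label{star}
K_*=H_*\,\mathrm{diag}(1,1,1,-m,\dots,-m),\qquad
\rho_*=\frac k2H_*^2=\left(\frac{Bk}{M+Ak}\right)^{\frac1{1+\alpha}} .
\end{equation}

On the line $Z=0$, eq.~\eqref{split} reads
\begin{equation}\label{Hdot}
\dot H=-\frac\nu2H^2\left[1-\Big(\frac{H_*}{H}\Big)^{2+2\alpha}\right],\qquad
\nu=\frac{M+Ak}{2-dm}\ge\frac{2+(2-dm)^2}{2-dm}\ge2\sqrt2 .
\end{equation}
The linearization of eq.~\eqref{split} at $K_*$ is triangular. Its eigenvalues
are
\begin{equation}\label{eig}
-\nu(1+\alpha)H_*\qquad\text{and}\qquad -(3-dm)H_* ,
\end{equation}
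both smaller than $-H_*$. The convergence is thus exponential, and $b\,a^m$ has
a positive limit, where $a=\exp\int H\,dt$ and $b=\exp\int h\,dt$.

\vspace{0.3cm}
\textbf{CASE B :} Let $m_d\le m<2/d$, so that $\langle v,v\rangle\le0$. Put
$V=\exp\int_0^t\theta\,dt$. By eq.~\eqref{ode}, $VK=K(0)+\sigma v$ with
$\dot\sigma=V(\rho-p)>0$. It follows that
\begin{equation*}
\dot V=\theta(0)+\sigma\tr v,\qquad
V^2\rho\le\rho(0)+2\sigma\langle K(0),v\rangle\le C_1\dot V .
\end{equation*}
Hence $\ddot V=V(\rho-p)\tr v\ge C_2V^{1+2\alpha}\dot V^{-\alpha}$, the $C_i$
being positive constants. Multiplying by $\dot V^{1+\alpha}$ and integrating, we
get $\dot V\ge C_3V^{(2+2\alpha)/(2+\alpha)}$. The exponent exceeds one, so the
solution cannot exist for all $t$. It must leave every compact subset of
$\mathcal C$, which makes $p$ or $\theta$ unbounded. We have proved

\vspace{0.3cm}
\noindent\textbf{Theorem 1.} \emph{If $-1\le m<m_d$, every solution of
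eq.~\eqref{ode} that starts in $\mathcal C$ exists for all $t\ge0$ and converges
exponentially to $K_*$. If $m_d\le m<2/d$, every such solution ends in a finite
time with unbounded pressure or expansion rate. Within $-1\le m<2/d$, everlasting
acceleration with $b\to0$ therefore occurs if and only if $0<m<m_d$.}

\vspace{0.3cm}
In the rest of the paper $0<m<m_d$. The final state is then of phantom type,
since eq.~\eqref{star} gives $\rho_*+p_*=-dm(m+1)H_*^2$. We shall need the fact
that the region
\begin{equation}\label{region}
K\in\mathcal C,\qquad h<0,\qquad \rho+p<0
\end{equation}
is preserved by the evolution. Indeed $\dot h<0$ at $h=0$ by eq.~\eqref{ode}. At
$\rho+p=0$, eqs.~\eqref{closure} and \eqref{cons} give
$\dot\rho=2d(\omega-1)\rho h<0$, and $\rho+p$ is an increasing function of
$\rho$.

\subsection{Deceleration Parameter:}

Eq.~\eqref{Hdot} needs no approximation. For the solutions with $H>H_*$, put
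$\xi=H_*/H$. Then
\begin{equation}\label{exact}
t=\frac{2}{\nu H_*}\int_0^\xi\frac{d\xi'}{1-\xi'^{\,2+2\alpha}},\qquad
a\propto\left(\frac{\xi^{2+2\alpha}}{1-\xi^{2+2\alpha}}\right)^{\frac1{\nu(1+\alpha)}},
\qquad q=-1+\frac\nu2\left(1-\xi^{2+2\alpha}\right),
\end{equation}
where $q=-1-\dot H/H^2$. Since $\nu>2$ there is exactly one flip, at
$\xi_f^{2+2\alpha}=1-2/\nu$. For the gas of~\cite{ppc} ($A=0$, $\alpha=1$) the
integral is elementary, as it is in four dimensions~\cite{kmp}, and
\begin{equation}\label{tf}
t_f=\frac1\nu\left(\frac{kM}{4B}\right)^{\frac14}
\left(\tanh^{-1}\xi_f+\tan^{-1}\xi_f\right).
\end{equation}

To find how $t_f$ depends on $d$, fix $B$ and $m$, treat $x=dm$ as a continuous
variable, and put $y=2-x$. Then $k=6-6x+x^2-mx$, $M=2+y^2+mx$ and $\nu=M/y$. By
eq.~\eqref{md}, $m<1$ and $0\le x<3-\sqrt3$, so the $x$-derivatives $k'$ and
$M'$ are negative. With $I=\int_0^{\xi_f}d\xi/(1-\xi^4)$ we have
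\begin{equation*}
\frac{t_f'}{t_f}=(\eta-1)\frac{\nu'}{\nu}
+\frac14\left(\frac{k'}{k}+\frac{M'}{M}\right),\qquad
\eta=\frac{d\ln I}{d\ln\nu}=\frac1{4\xi_f^3I}.
\end{equation*}
Here $0<\eta<1$, because $I>\xi_f$ and $\xi_f^4\ge1-1/\sqrt2>1/4$. If
$\nu'\ge0$ it follows at once that $t_f'<0$. If $\nu'<0$ we use
$-M'/M\le2y/(2+y^2)\le1/\sqrt2$ and $-k'-k=4x-x^2+m+mx>0$ to get
\begin{equation*}
\frac{t_f'}{t_f}\le-\frac{3M'}{4M}-\frac1y+\frac{k'}{4k}
\le\frac{3}{4\sqrt2}-\frac12-\frac14<0 .
\end{equation*}
So \emph{at fixed $B$ and $m$ the exact flip time strictly decreases with $d$},
as the approximate solution of~\cite{ppc} had suggested.

\subsection{Observational Constraints on the Model Parameters:}

In terms of the redshift, eq.~\eqref{exact} gives the Hubble law found
in~\cite{pcp} for $A=0$,
\begin{equation}\label{Hz}
H(z)=H_0\left[1-\Omega_m+\Omega_m(1+z)^{\nu(1+\alpha)}\right]^{\frac1{2+2\alpha}} .
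\end{equation}
The constants $H_0$ and $\Omega_m$ are free, and $d$ and $m$ enter only through
$\nu$. For $A=0$,
\begin{equation*}
\nu=\frac{2+y^2+x^2/d}{y},\qquad 0<x<dm_d=\frac6{3+\sqrt{3+6/d}} .
\end{equation*}
When $d$ grows, $\nu$ decreases at fixed $x$ and the range of $x$ widens. At the
upper end of that range $\nu\to2(3-dm_d)>2\sqrt3$. By continuity, \emph{a value
$\nu\le2\sqrt3$ attained for one $d$ is attained for every larger $d$}. In
particular $m=1/(d+1)$ gives the four-dimensional value $\nu=3$ for all $d$.

The fit $d=1$, $m=0.54$ of~\cite{ppc} has $\nu\approx3.03$, so the same curve is
obtained with any larger number of extra dimensions. The same is true of the
fits $m=0.268$ for $d=1$ and $m=0.183$ for $d=2$ in~\cite{pcp}. These two values
in fact coincide with the position $y^2=2(d+2)/(d+1)$ of the minimum of $\nu$.
The fits thus constrain $\nu$, but do not select a 5D or a 6D world.

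\section{An inhomogeneous approach :}

\subsection{Matter field and initial data:}

Let $\Sigma$ be a closed orientable three-manifold. On
$\mathbb R\times\Sigma\times T^d$ we consider all metrics that are invariant
under translations of the torus $T^d$. In Gaussian normal coordinates
$ds^2=-dt^2+\gamma(t)$. Let $n=\partial_t$, let $K=\frac12\partial_t\gamma$, and
let $\Pi$ be the orthogonal projector on the torus directions. We treat two
inhomogeneous forms of the gas, both obeying eqs.~\eqref{eos} and
\eqref{closure}:
\begin{align}
\text{Model I :}\quad &T=(\rho+p)\,u\otimes u+p\,g+(p_d-p)\,\Pi,\label{mI}\\
\text{Model II :}\quad &T=(\rho+p)\,n\otimes n+p\,g+(p_d-p)\,\Pi
+n\otimes S+S\otimes n.\label{mII}
\end{align}
Model I is a perfect fluid with unit velocity $u$ and an additional stress along
the torus. In Model II the gas carries an energy flux $S\perp n$ relative to a
freely falling frame, like the Gaussian reference fluid of~\cite{kt} but with
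pressure. Both reduce to the gas of Section 2 when $u=n$ and $S=0$. They also
agree to first order about that state wherever $\rho+p\ne0$.

We use an invariant orthonormal spatial frame $e_I=(e_i,e_P)$, with the $e_P$
tangent to the torus. Indices $i,j,l$ take three values, $P,Q$ take $d$ values,
and $I,J,L,N$ take all $3+d$. Repeated indices are summed. The frame stays
orthonormal and adapted to the torus if it is transported by
\begin{equation}\label{frame}
[\partial_t,e_I]=-\Theta_{IJ}e_J,\qquad \Theta=K-\Omega,\qquad
\Omega_{Pi}=-\Omega_{iP}=K_{iP},\quad \Omega_{ij}=\Omega_{PQ}=0 .
\end{equation}
Thus $\nabla_ne_I=\Omega_{IJ}e_J$. Since $\Sigma$ is parallelizable, we may fix
a real analytic frame $E_r$ on it. On invariant functions $e_P$ acts as zero
and $e_i$ acts as $e_i^{\,r}E_r$. We put $H=\frac13K_{ii}$ and
$h=\frac1dK_{PP}$, and define $a$, $b$ and $q$ from them along each line of
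constant $x\in\Sigma$, as before.

Let $D$, $\mathrm{Ric}$ and $R$ be the connection and curvatures of $\gamma$.
Define $[e_I,e_J]=c_{IJL}e_L$ and $\Gamma_{IJL}=\gamma(D_{e_I}e_J,e_L)$. The two
sets are equivalent, since $2\Gamma_{IJL}=c_{IJL}-c_{JLI}+c_{LIJ}$. By the
invariance, only $c_{ijl}$, $c_{ijP}$ and $c_{iPQ}=-c_{PiQ}$ can be nonzero. The
Einstein equations consist of
\begin{equation}\label{adm}
\partial_tK_{IJ}=-\theta K_{IJ}+[\Omega,K]_{IJ}-\mathrm{Ric}_{IJ}
+(\rho-p)v_{IJ}+(\rho+p)u_Iu_J ,
\end{equation}
where the last term is absent in Model II, and of the constraints
\begin{equation}\label{con}
\mathcal E=\langle K,K\rangle+\tfrac12R,\qquad S_I=D_I\theta-D_JK_{JI}.
\end{equation}
In Model II, $\mathcal E=\rho$. In Model I,
$\mathcal E=\rho+(\rho+p)u_Iu_I$ and $S_I=(\rho+p)u^0u_I$, with
$u^0=(1+u_Iu_I)^{1/2}$. Near any state with $u_I=0$ and $\rho+p\ne0$ these
relations can be inverted analytically for $(\rho,u_I)$. We may therefore regard
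$(\gamma,K)$ as \emph{free data} and let eq.~\eqref{con} determine the matter.

\subsection{Hyperbolic form of the equations:}

Let $U$ collect $e_i^{\,r}$, $c_{IJL}$, $K_{IJ}$ and the matter variables. We
write $\simeq$ for equality up to analytic functions of $U$ that contain no
derivatives. Put $w_J=\Gamma_{NJN}$ and $\psi_L=e_NK_{NL}-e_L\theta$. The
definition of curvature and the Codazzi equation give
\begin{equation}\label{geo}
\mathrm{Ric}_{IJ}\simeq e_N\Gamma_{IJN}-e_Iw_J,\qquad R\simeq-2e_Nw_N,\qquad
\partial_t\Gamma_{IJL}\simeq e_JK_{IL}-e_LK_{IJ}+e_I\Omega_{JL}.
\end{equation}
The constraints say that $e_Nw_N\simeq0$ and $\psi_L\simeq0$.

Call a component \emph{even} or \emph{odd} according to its number of torus
indices. For the even components $e_I\Omega_{JL}=0$. Adding multiples of the
constraints, as in~\cite{fs}, we get for these components
\begin{align}
\partial_tK_{IJ}+e_N\Gamma_{(IJ)N}-e_{(I}w_{J)}+\delta_{IJ}\,e_Nw_N&\simeq0,
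\label{h1}\\
\partial_t\Gamma_{IJL}+e_LK_{IJ}-e_JK_{IL}
+\delta_{IJ}\psi_L-\delta_{IL}\psi_J&\simeq0 .\label{h2}
\end{align}
Only even components are differentiated here. We symmetrize the equation for
$\Gamma_{PiQ}$ in $P$ and $Q$, as this quantity is symmetric. Multiply
eq.~\eqref{h1} by $K_{IJ}$ and eq.~\eqref{h2} by $\frac12\Gamma_{IJL}$. The
spatial derivative terms then add up to
\begin{equation*}
e_N\left(K_{IJ}\Gamma_{IJN}-K_{NJ}w_J+\theta w_N\right),
\end{equation*}
which shows that the system is symmetric.

For the odd components we have $\Gamma_{ijP}=-\Gamma_{Pij}=\frac12c_{ijP}$ and
$w_P=0$. Eqs.~\eqref{adm} and \eqref{geo} become Maxwell's equations,
\begin{equation}\label{h3}
\partial_tK_{iP}-\tfrac12e_jc_{ijP}\simeq0,\qquad
\partial_tc_{ijP}+2e_iK_{jP}-2e_jK_{iP}\simeq0 ,
\end{equation}
which are symmetric with the multipliers $K_{iP}$ and $\frac18c_{ijP}$. The
frame obeys
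\begin{equation}\label{h4}
\partial_te_i^{\,r}=-K_{ij}e_j^{\,r}.
\end{equation}

It remains to write down $\nabla\cdot T=0$. The term $(p_d-p)\Pi$ contributes no
derivatives, because $\Pi\nabla\rho=0$ and $\nabla\cdot\Pi$ is algebraic in
$\Gamma$ and $K$. In Model II we find the symmetric system
\begin{equation}\label{h5}
p'\partial_t\rho+p'e_IS_I\simeq0,\qquad \partial_tS_I+p'e_I\rho\simeq0 .
\end{equation}
In Model I, where $\rho+p\ne0$, put $\zeta=\int p'd\rho/(\rho+p)$ and
$\partial_u=u^0\partial_t+u_Ie_I$. Then
\begin{equation}\label{h6}
\frac1{p'}\partial_u\zeta+\frac{u_I}{u^0}\partial_tu_I+e_Iu_I\simeq0,\qquad
\Big(\delta_{IJ}-\frac{u_Iu_J}{(u^0)^2}\Big)\partial_uu_J
+\frac{u_I}{u^0}\partial_t\zeta+e_I\zeta\simeq0 .
\end{equation}
This is symmetric for either sign of $\rho+p$, and its matrix of time
derivatives is positive near $u_I=0$.

Altogether we have a symmetric hyperbolic system on $\Sigma$,
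\begin{equation}\label{sys}
\mathsf A^0(U)\,\partial_tU+\mathsf A^r(U)\,E_rU=F(U),
\end{equation}
with analytic coefficients. \emph{The matrices $\mathsf A^r$ vanish when
$e_i^{\,r}=0$}, and the system remains regular there. We use two known facts
about such systems on a closed three-manifold.

(\emph{i}) Smooth data have a unique smooth local solution. It depends
continuously on the data in the Sobolev space $H^s$, $s\ge3$, on compact
intervals of existence. It continues as long as it is bounded in $C^1$ and takes
values in a compact set on which the system is symmetric
hyperbolic~\cite{kato}.

(\emph{ii}) A smooth solution with analytic data is analytic in space and time
as long as it exists~\cite{am}.

We now check that \emph{a solution of eq.~\eqref{sys} whose initial value comes
from smooth free data solves the Einstein equations}. Suppose first that the
free data are analytic. The Cauchy-Kovalevskaya theorem solves
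$\partial_t\gamma=2K$, eq.~\eqref{adm} and $\nabla\cdot T=0$ for small $t$. Let
$\Delta$ be the Einstein tensor minus $T$. Eq.~\eqref{adm} says that
$\Delta_{IJ}=\delta_{IJ}\Delta_{00}$. So $\nabla\cdot\Delta=0$ is a linear
homogeneous system for $\partial_t\Delta_{00}$ and $\partial_t\Delta_{0I}$. Its
data vanish by eq.~\eqref{con}, and analytic uniqueness gives $\Delta=0$.

This Einstein solution satisfies eq.~\eqref{sys}, so by (\emph{i}) it is the
given solution for small $t$. Now rebuild the frame and the metric on the whole
interval of existence from the linear equation \eqref{frame}. They are analytic
by (\emph{ii}). The Einstein equations, and the identities expressing $c_{IJL}$
through the frame, therefore hold on the whole interval. Finally, smooth free
data are limits of analytic free data in every $H^s$~\cite{gra}, and the matter
data converge with them by eq.~\eqref{con}. Continuous dependence gives the
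claim.

\subsection{Evolution near the attractor:}

The state $U_*$ with $e_i^{\,r}=0$, $c=0$, $K=K_*$, $\rho=\rho_*$ and $S=0$ is a
constant solution of eq.~\eqref{sys}. It represents the infinitely expanded
universe. As $\rho_*+p_*\ne0$, both models are regular there. Put $\U=U-U_*$.
Let $\|\cdot\|_s$ be the $H^s$ norm built from products of the $E_r$, and let
\begin{equation}\label{mu}
\mu=\min\{1,\;2-(d+1)m\}\,H_* .
\end{equation}
This is positive by eq.~\eqref{mdb}. We consider an Einstein solution with
$\|\U\|_4$ small, and estimate it in three steps.

\vspace{0.3cm}
\textbf{STEP 1 :} \emph{High derivatives.} Write eq.~\eqref{sys} as
\begin{equation*}
\partial_t\U+\mathsf B^r(\U)E_r\U=f'(0)\,\U+f_2(\U),
\end{equation*}
where $\mathsf B^r(0)=0$ and $f_2$ vanishes to second order. Apply a product
$E^\kappa$ of at most $s$ of the $E_r$, multiply by $\mathsf A^0E^\kappa\U$, and
integrate over $\Sigma$. The principal term is integrated by parts, and it leaves
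a coefficient of size $\|\U\|_{C^1}$ because $\mathsf A^r$ vanishes at $U_*$. The
same bound holds for $\partial_t\mathsf A^0$. By the Moser
inequalities~\cite{kato}, the commutator $[E^\kappa,\mathsf B^rE_r]\U$ and
$E^\kappa f_2$ are bounded in $L^2$ by $C_s\|\U\|_{C^1}\|\U\|_s$. The energy
$\mathcal N_s^2=\sum_\kappa\int E^\kappa\U\cdot\mathsf A^0E^\kappa\U$ is
equivalent to $\|\U\|_s^2$ and satisfies
\begin{equation}\label{high}
\frac{d\mathcal N_s}{dt}\le\left(C_0+C_s\|\U\|_4\right)\mathcal N_s .
\end{equation}
Here $C_0$ is the norm of the constant matrix $f'(0)$ in the product
$\mathsf A^0(U_*)$. It does not depend on $s$.

\vspace{0.3cm}
\textbf{STEP 2 :} \emph{Low derivatives.} Here we use the original equations.
Let $\mathcal Q$ denote any sum of analytic functions vanishing to second order
at $\U=0$ and of terms $e_i^{\,r}E_r\U$. As $H^3$ is an algebra,
\begin{equation*}
\|\mathcal Q\|_3\le C\|\U\|_3\|\U\|_4 .
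\end{equation*}
The spatial curvature is of this type. Put $W=(e_i^{\,r},\,c,\,K-K_*)$. By
eq.~\eqref{con}, $\mathcal E-\rho_*$ and $S$ are linear in $W$ up to
$\mathcal Q$. Absorbing the small term we get
\begin{equation}\label{UW}
\|\U\|_3\le C\|W\|_3,\qquad \rho=\langle K,K\rangle+\mathcal Q .
\end{equation}
The Jacobi identity and eq.~\eqref{frame} give
\begin{equation*}
\partial_tc_{IJL}=c_{IJN}\Theta_{NL}-\Theta_{IN}c_{NJL}-\Theta_{JN}c_{INL}
+e_J\Theta_{IL}-e_I\Theta_{JL}.
\end{equation*}
Expanding this and eqs.~\eqref{adm} and \eqref{h4} about $U_*$, we find
\begin{align*}
\partial_t(e_i^{\,r},\,c_{ijl},\,c_{iPQ})
&=-H_*\,(e_i^{\,r},\,c_{ijl},\,c_{iPQ})+\mathcal Q,\\
\partial_tc_{ijP}&=-(2+m)H_*\,c_{ijP}+\mathcal Q,\\
\partial_tK_{iP}&=-[2-(d+1)m]H_*\,K_{iP}+\mathcal Q .
\end{align*}
In the last line $-\theta$ contributes $-(3-dm)H_*$ and $[\Omega,K]$ contributes
$(1+m)H_*$. The two diagonal blocks of $K$ obey eq.~\eqref{ode} up to
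$\mathcal Q$, so their linear part has the eigenvalues \eqref{eig}, which lie
strictly below $-\mu$. Thus $\partial_tW=\mathcal LW+\mathcal Q$ with a constant
matrix $\mathcal L$, and there is an inner product in which
$W\cdot\mathcal LW\le-\mu\,W\cdot W$. Using it to define $\|W\|_3$, we obtain
\begin{equation}\label{low}
\frac{d}{dt}\|W\|_3\le\left(-\mu+C\|\U\|_4\right)\|W\|_3 .
\end{equation}

\vspace{0.3cm}
\textbf{STEP 3 :} \emph{Closing the estimates.} Fix an integer
$s\ge5+2C_0/\mu$ and let $\|\U(0)\|_s\le\varepsilon$. Consider the largest
interval on which the solution exists and
\begin{equation}\label{boot}
\|\U\|_4\le\sqrt\varepsilon\,e^{-\mu t/2}.
\end{equation}
On it $\int\|\U\|_4\,dt\le2\sqrt\varepsilon/\mu$. Eqs.~\eqref{high},
\eqref{UW} and \eqref{low} then give
\begin{equation}\label{decay}
\|\U\|_s\le C\varepsilon\,e^{C_0t},\qquad
\|\U\|_3\le C\varepsilon\,e^{-\mu t}.
\end{equation}
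Interpolating with $\vartheta=1/(s-3)$,
\begin{equation*}
\|\U\|_4\le C\|\U\|_3^{1-\vartheta}\|\U\|_s^{\vartheta}
\le C\varepsilon\,e^{[-\mu+\vartheta(\mu+C_0)]t}
\le C\varepsilon\,e^{-\mu t/2}.
\end{equation*}
For $\varepsilon$ at most some $\varepsilon_0>0$ this strictly improves
eq.~\eqref{boot}. By fact (\emph{i}) the solution therefore exists for all
$t\ge0$, and eq.~\eqref{decay} holds throughout.

Since $H^3\subset C^1$, both $\U$ and $\partial_t\U$ are $O(e^{-\mu t})$
uniformly on $\Sigma$. Integrating $H$ and $h$ in time we arrive at
\begin{equation}\label{final}
\begin{gathered}
K-K_*,\quad \rho-\rho_*,\quad S,\quad q+1\;=\;O(e^{-\mu t}),\\
a=a_\infty(x)\,e^{H_*t}\left[1+O(e^{-\mu t})\right],\qquad
b=b_\infty(x)\,e^{-mH_*t}\left[1+O(e^{-\mu t})\right],
\end{gathered}
\end{equation}
with positive functions $a_\infty$ and $b_\infty$.

\subsection{Data of large amplitude:}

Call smooth invariant free data $(\gamma,K)$ \emph{admissible} if, at every
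point, $K_{iP}=0$ and $K\in\mathcal C$. For Model I we also require $K$ to lie in
the region \eqref{region}, with $\rho$ read as $\langle K,K\rangle$. No smallness
is assumed. Define the stretched data $(\gamma_\ell,K_\ell)$ by replacing $e_i$
with $e_i/\ell$ and keeping $e_P$ and the components $K_{IJ}$ fixed.

Under this stretching $e_i^{\,r}$, $c$, $S$ and $R$ are $O(1/\ell)$ in every
$H^s$. So $U(0)$ converges, as $\ell\to\infty$, to
\begin{equation*}
e_i^{\,r}=0,\qquad c=0,\qquad S=0,\qquad K=K(x),\qquad
\rho=\langle K(x),K(x)\rangle .
\end{equation*}
The solution $U_\infty$ of eq.~\eqref{sys} with these data is obtained by solving
eq.~\eqref{ode} separately at each $x$, the other variables staying zero. By
Theorem 1 it is global. In Model I it remains in the region \eqref{region}, so
the system stays hyperbolic along it.

The initial values $K(x)$ form a compact subset of the basin of $K_*$. Hence the
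orbits enter any given neighbourhood of $K_*$ within a common time. There, by
eq.~\eqref{eig}, the flow contracts exponentially, and its derivatives of every
order with respect to the initial value tend to zero. It follows that
$\|U_\infty(t_1)-U_*\|_s<\varepsilon_0/2$ at some time $t_1$.

By continuous dependence, all data close enough to $U_\infty(0)$ in $H^s$ give a
solution on $[0,t_1]$ with $\|U(t_1)-U_*\|_s<\varepsilon_0$. This includes the
stretched data for large $\ell$, and all free data near them in $H^{s+2}$. These
are Einstein solutions by Section 4.2, so Section 4.3 applies from $t_1$ onwards.

If $\Sigma=T^3$ and the data have constant coefficients, no stretching is needed.
In that case $c=0$ and $S=0$, while $K\to K_*$ by Theorem 1 and
$e_i^{\,r}\to0$ by eq.~\eqref{h4}. The homogeneous solution itself then takes the
place of $U_\infty$. We have proved our main result.

\vspace{0.3cm}
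\noindent\textbf{Theorem 2.} \emph{Let $d\ge1$ and $0<m<m_d$, and let the gas of
Model I or Model II obey eqs.~\eqref{eos} and \eqref{closure}. There is an
integer $s$ with the following property. Let $\Sigma$ be any closed orientable
three-manifold and $(\gamma,K)$ any admissible data on $\Sigma\times T^d$. Then
there is an $\ell_0$ such that, for each $\ell\ge\ell_0$, all smooth
torus-invariant free data in some $H^{s+2}$ neighbourhood of
$(\gamma_\ell,K_\ell)$ generate a smooth solution of the Einstein equations for
all $t\ge0$. This solution satisfies eq.~\eqref{final} uniformly on $\Sigma$. In
particular $q\to-1$, $b\to0$, and $b\,a^m$ has a positive limit at every point.
For flat homogeneous admissible data on $T^3\times T^d$ the same holds for every
$\ell>0$.}

\vspace{0.3cm}
The perturbations in this theorem may have any wavelength and may have
$K_{iP}\ne0$. The last sentence says that the solutions of~\cite{ppc,pcp} are
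nonlinearly stable to the future. In Model II this holds from any time after the
big bang, and in Model I from any time at which $\rho+p<0$.

\subsection{Crossing the phantom divide:}

It is known that perturbations become singular when a simple fluid or scalar
field crosses $\rho+p=0$~\cite{cross}. We show that the sign condition in Model I
cannot be omitted. Take homogeneous data on $T^3$ with $\rho+p>0$ and add
$\varepsilon\sin x^1$ to $K_{12}$ and $\varepsilon\cos x^1$ to $K_{13}$. By
eq.~\eqref{con}, $(S_2,S_3)$ is proportional to $(-\cos x^1,\sin x^1)$ and
vanishes nowhere.

Consider any smooth solution which shares the Killing vectors
$X=\partial_2,\partial_3$ of these data. The current $T\cdot X$ is conserved, and
its parts $pX$ and $(p_d-p)\Pi X$ are separately divergence free. So
$j_X=(\rho+p)\,g(u,X)$ satisfies
\begin{equation*}
\partial_uj_X+j_X\,\nabla\cdot u=0 .
\end{equation*}
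On every flow line one of the two $j_X$ is nonzero initially, and it stays
nonzero. Hence $\rho+p$ never vanishes and the attractor is not reached, however
small $\varepsilon\ne0$ may be. Model II avoids this obstruction because
eq.~\eqref{h5} involves no division by $\rho+p$.

\section{Summary :}

We have shown that dimensional reduction in higher dimensional Chaplygin
cosmology is a consequence of the dynamics. With the pressure law
\eqref{closure}, every expanding flat homogeneous model of Section 2 approaches
$b\propto a^{-m}$ with $q\to-1$ when $m<m_d$, and this bound is sharp. For
$0<m<m_d$ the same end state attracts an open set of inhomogeneous universes of
arbitrary closed orientable topology, including long wavelength data of any
amplitude.

Two features make this possible. The electric Kaluza-Klein field decays when
$m<2/(d+1)$, which eq.~\eqref{mdb} guarantees in every dimension. Also, the
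contraction of the extra space keeps $\rho+p$ away from zero at late times, so
the fluid equations do not degenerate as they do for the four-dimensional
Chaplygin gas. No upper bound on the sound speed is needed.

On the solutions of~\cite{ppc} we obtained the exact flip time and proved that it
decreases with $d$ at fixed $B$ and $m$. We also found that the published Hubble
fits are reproduced exactly by every larger number of extra dimensions.

The results have limits. Perturbations that depend on the torus coordinates are
not covered. The final state violates the null energy condition, in line with the
no-go theorems of~\cite{sw}, and its squared sound speed $A+\alpha(A+M/k)$ can
exceed one. The effective Newton constant, proportional to $b^{-d}$, grows at the
rate $dmH_*$. Our theorems thus concern classical stability, and do not show that
the model is observationally viable.

\end{document}
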